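\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Tc}{T_{\mathrm{col}}}
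\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\mdiv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[A direct existence proof for Ericksen--Leslie fluid--rigid body interaction]{A direct existence proof for a simplified Ericksen--Leslie fluid interacting with a rigid body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brandt and Nguyen recently proved that the three-dimensional simplified Ericksen--Leslie system coupled to a rigid body has global weak solutions, provided that the director takes values in a closed hemisphere and the body sticks to the wall upon contact.
Their proof passes through four nested limits and relies on the blow-up analysis of Lin and Wang.
We prove the same theorem with a single limit and without that analysis.
The approximation is a time discretization in which the rigidity of the body, the anchoring and the unit length of the director hold exactly.
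The elastic stress converges by a short elementary argument, which shows that hemisphere-valued maps with bounded energy and $L^2$-bounded tension are compact in $H^1_{\mathrm{loc}}$.
The same construction, run without a body, solves the problem on an arbitrary bounded open set and so provides the continuation after contact.
\end{abstract}
\maketitle

\section{Introduction}

In the theory of Ericksen \cite{Eri} and Leslie \cite{Les}, a nematic liquid crystal is described by a velocity $u$ and a unit vector field $d$, the director.
Lin's simplified model \cite{Lin} couples the Navier--Stokes equations to a transported harmonic map heat flow.
Its energy law bounds $\nabla d$ and the tension $\tau(d)=\Delta d+|\nabla d|^2d$ in $L^2$.
The elastic stress $(\nabla d)^\top\nabla d$ is quadratic in $\nabla d$, and the main obstacle to constructing weak solutions in three dimensions is to pass to the limit in this term.
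Lin and Wang \cite{LW} overcame it on smooth fixed domains, for initial directors with values in the closed upper hemisphere $\bS^2_+$.

Brandt and Nguyen \cite{BN} extended this result to a fluid containing a freely moving rigid body to whose surface the director is anchored.
Their solution exists until the body touches the wall.
From then on the body is kept at rest, and the flow continues in the remaining region, whose boundary may have cusps.
In this paper we give a simpler proof of their main theorem, with the same hypotheses and conclusions. It is restated as Theorem~\ref{thm:main}.

The proof has two ingredients.
The first is Theorem~\ref{thm:compact}, which says that maps into $\bS^2_+$ with bounded energy and $L^2$-bounded tension are compact in $H^1_{\mathrm{loc}}$.
It rests on the identity
\begin{equation}\label{eq:split}
 |\nabla d|^2=q^2|\nabla d|^2+|\nabla q|^2+|A|^2,\qquad q=d^3,\quad A=d^1\nabla d^2-d^2\nabla d^1 .
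\end{equation}
The nonnegative quantity $q|\nabla d|^2$ equals $-\Delta q+\tau(d)^3$ and is therefore weakly continuous.
This forces the first two terms in \eqref{eq:split} to converge.
The third converges because $\mdiv A$ is bounded in $L^2$ and $|\curl A|\le2q|\nabla d|^2$.

This argument needs the exact constraint $|d|=1$, so it does not apply to the Ginzburg--Landau approximation used in \cite{LL,LW,BN}.
The second ingredient is therefore a time discretization that keeps all constraints.
In each step we solve a linear problem for the velocity, move the body and the director along the flow of that velocity, and relax the director by one minimization.

Several of our tools come from earlier work.
Time discretization by successive minimization is a classical approach to the harmonic map heat flow \cite{BCGS}; see \cite{WWZ} for a version with a prescribed moving interface and \cite{CZ} for a penalized version.
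We obtain the sharp energy inequality from De Giorgi's variational interpolation \cite[Chapter~3]{AGS}.
Time-discrete constructions for fluid--structure problems appear in \cite{GLS,BKS}, the latter with a higher-order viscosity and flow maps.
Test fields that are rigid near the body are used in \cite{SST,Fei}, and the Piola transform has been a standard tool for moving domains since \cite{IW}.
We prove strong convergence one time slice at a time, in the spirit of \cite{RS,LW}.
In the proof of Theorem~\ref{thm:compact}, the first step is the cross product argument of Chen \cite{Chen} and Shatah \cite{Sha}.
The second builds on the classical fact that the height of a harmonic map into a hemisphere is superharmonic, and the third adapts the proof of the div--curl lemma of Murat and Tartar \cite{Mur}.
The weak formulation, the extension of the director through the body and the identification of the state at contact follow \cite{BN}.
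For other results on rigid bodies in liquid crystals we refer to \cite{BBHR,GRZ}.

Let us compare the two proofs.
In \cite{BN}, a Galerkin approximation, a penalization, an artificial viscosity and a Ginzburg--Landau relaxation are removed in turn.
The resulting local solution is restarted until contact, and a separate construction treats the domain after contact.
The last limit uses \cite[Theorem~6.1]{LW}, whose proof combines a monotonicity formula, small-energy estimates and a blow-up analysis of defect measures.
Here there is one parameter, the approximate solutions exist for all times, and one construction serves both before and after contact.
We use no result of \cite{BN} or \cite{LW}, only textbook facts on Sobolev spaces, solenoidal fields and flows.
The closest earlier statement to Theorem~\ref{thm:compact} that we know is in \cite[Section~7]{LW}.
It allows spherical caps larger than a hemisphere, but it is restricted to so-called suitable maps and is again proved by blow-up.

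Section~\ref{sec:problem} states the problem and the results.
Section~\ref{sec:scheme} constructs the approximation, and Section~\ref{sec:limit} proves the compactness theorem and passes to the limit.
Section~\ref{sec:continuation} continues the solution after contact.
Two approximation lemmas for test fields are proved in Appendix~\ref{sec:aux}.

\section{Statement of the problem and main results}\label{sec:problem}

We first fix notation.
Components of vectors carry upper indices, $(\nabla v)_{ij}=\partial_jv^i$, $(a\otimes b)_{ij}=a^ib^j$, and $\bD v$ is the symmetric part of $\nabla v$.
The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\Omega)$, and $N_\rho(S)$ is the open $\rho$-neighborhood of $S$ in $\R^3$.
A field $v$ is \emph{rigid} on an open set if $\bD v=0$ there.
If the set is connected, $v$ then coincides on it with a \emph{rigid velocity} $x\mapsto\ell+\omega\times x$.
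As in \cite{BN}, a velocity $u\in L^\infty(0,T;L^2)$ is evaluated only at its Lebesgue times.

Let $G\subset\R^3$ be bounded and open.
Functions in $H^1_0(G)$ are extended by zero, and the embedding $H^1_0(G)\subset L^2(G)$ is compact.
We set
\[
 \cD_G=\{v\in C_c^\infty(G;\R^3):\mdiv v=0\},\qquad
 \cE_G(v,d)=\frac12\int_G\bigl(|v|^2+|\nabla d|^2\bigr),
\]
and denote by $\cH_G$ and $\cV_G$ the closures of $\cD_G$ in $L^2$ and in $H^1_0$.
On $\cV_G$ one has $\int|\nabla v|^2=2\int|\bD v|^2$.
If $\partial G$ is Lipschitz, then by \cite[Chapter~I, Theorems~1.4 and~1.6]{Tem}
\begin{equation}\label{eq:temam}
 \cH_G=\{v\in L^2:\mdiv v=0,\ v\cdot n|_{\partial G}=0\},\qquad
 \cV_G=\{v\in H^1_0:\mdiv v=0\}.
\end{equation}
Finally, $\bS^2_+=\{y\in\bS^2:y^3\ge0\}$, and the \emph{tension} of $d\in H^1(G;\bS^2)$ is the distribution $\tau(d)=\Delta d+|\nabla d|^2d$.
Since $d\cdot\partial_id=0$,
\begin{equation}\label{eq:tension}
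 \langle\tau(d),\psi\rangle=-\int_G\nabla d:\nabla\bigl(\psi-(d\cdot\psi)d\bigr)\qquad\text{for }\psi\in C_c^\infty(G;\R^3).
\end{equation}

\subsection{The model}

We treat two geometric settings at once.
\begin{enumerate}
\item[(B)] \emph{With a body.} The container $\Omega$ and the body $S_0$ are bounded connected open subsets of $\R^3$ with $C^2$ boundaries, $\overline{S_0}\subset\Omega$, and the barycenter of $S_0$ is the origin.
\item[(N)] \emph{Without a body.} The container $\Omega\subset\R^3$ is any bounded open set, and $S_0=\varnothing$.
\end{enumerate}
A \emph{rigid trajectory} is a family $Z_t(y)=h(t)+O(t)y$ with $Z_0=\id$, where $h(t)\in\R^3$ and $O(t)\in\mathrm{SO}(3)$ are locally Lipschitz in $t$.
The body occupies $S(t)=Z_t(S_0)$ and the fluid occupies $F(t)=\Omega\setminus\overline{S(t)}$.
In case (N) we take $Z_t=\id$, and all statements about the body are void.

With all physical constants equal to one, the equations in $F(t)$ are
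\[
 \partial_tu+(u\cdot\nabla)u=\mdiv\bT,\qquad \mdiv u=0,\qquad \partial_td+(u\cdot\nabla)d=\tau(d),\qquad |d|=1,
\]
where $\bT=2\bD u-\pi I-(\nabla d)^\top\nabla d$ and $\pi$ is the pressure.
The body, with angular velocity $\omega$ and inertia tensor $J$, obeys
\[
 |S_0|\,h''=-\int_{\partial S(t)}\bT n,\qquad (J\omega)'=-\int_{\partial S(t)}(x-h)\times\bT n,
\]
where $n$ points out of the fluid.
The boundary conditions are $u=0$ and $d=d_0$ on $\partial\Omega$, and $u\circ Z_t=\partial_tZ_t$ and $d\circ Z_t=d_0$ on $\partial S_0$.
The last two formulas also extend $u$ and $d$ to the body, so that both fields are defined on $\Omega$.
Throughout, the initial data satisfy
\begin{equation}\label{eq:data}
 u_0\in\cH_\Omega\ \text{ is rigid on }S_0,\qquad d_0\in H^1(\Omega;\bS^2_+),
\end{equation}
and we write $E_0=\cE_{F(0)}(u_0,d_0)+\frac12\int_{S_0}|u_0|^2$.

\subsection{Weak solutions and main results}

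\begin{defn}\label{def:weak}
A \emph{weak solution} on $[0,T]$ consists of a rigid trajectory with $\overline{S(t)}\subset\Omega$ for $0\le t\le T$, the indicator function $\varphi(t)$ of $S(t)$, and fields
\[
 u\in L^\infty(0,T;\cH_\Omega)\cap L^2(0,T;\cV_\Omega),\qquad d\in L^\infty(0,T;H^1(\Omega;\bS^2_+)),
\]
such that $\tau(d)$ is square integrable on $Q_F=\{(t,x):0<t<T,\ x\in F(t)\}$ and the following hold.
\begin{enumerate}[(i)]
\item For a.e.\ $t$, $u(t)\circ Z_t=\partial_tZ_t$ on $S_0$.
\item For a.e.\ $t$, $d(t)-d_0\in H^1_0(\Omega)$, and $d(t)\circ Z_t=d_0$ on $S_0$.
\item The identities
\begin{align}
 \int_0^T\!\!\int_\Omega\bigl[-u\cdot\partial_t\zeta-u\otimes u:\nabla\zeta+2\bD u:\bD\zeta\bigr]
 &=(u_0,\zeta(0))+\int_0^T\!\!\int_{F(t)}(\nabla d)^\top\nabla d:\nabla\zeta,\label{eq:mom}\\
 \int_0^T\!\!\int_{F(t)}\bigl[-d\cdot\partial_t\psi+(u\cdot\nabla)d\cdot\psi-\tau(d)\cdot\psi\bigr]
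 &=\int_{F(0)}d_0\cdot\psi(0),\label{eq:dir}\\
 \int_0^T\!\!\int_\Omega\varphi\,[\partial_t\eta+u\cdot\nabla\eta]&=-\int_{S_0}\eta(0)\label{eq:solid}
\end{align}
hold for all $\zeta\in C^1_c([0,T);\cD_\Omega)$ with $\zeta(t)$ rigid on $S(t)$ for every $t$, all $\psi\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^1_0(\Omega))$ with $\psi(T)=0$ and $\varphi\psi=0$, and all $\eta\in C^1_c([0,T)\times\Omega)$.
\item For a.e.\ $t$,
\begin{equation}\label{eq:energy}
 \frac12\|u(t)\|^2+\frac12\int_{F(t)}|\nabla d(t)|^2+\Lambda(t)\le E_0,\qquad
 \Lambda(t):=\int_0^t\Bigl(2\|\bD u\|^2+\int_{F(s)}|\tau(d)|^2\Bigr)\rd s .
\end{equation}
\end{enumerate}
A \emph{global} weak solution is defined on $[0,\infty)$ and is a weak solution on every $[0,T]$.
\end{defn}

Here $\cD_\Omega$ has the usual topology of test functions, so the fields $\zeta(t)$ are supported in a common compact subset of $\Omega$.
In case (N) this is \cite[Definition~2.1]{BN}.
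In case (B) it is \cite[Definition~2.2]{BN}, in view of \eqref{eq:temam}.
Our $d$ is what is called there the material extension of the director, and (ii) is equivalent to the anchoring conditions in the sense of traces.

\begin{thm}[{\cite[Theorem~2.3]{BN}}]\label{thm:main}
Assume \textup{(B)} and \eqref{eq:data}.
There are $\Tc\in(0,\infty]$, a rigid trajectory and fields $u,d$ with the following properties.
\begin{enumerate}[(i)]
\item For $t<\Tc$ we have $\dist(S(t),\partial\Omega)>0$, and $(u,d,\varphi)$ is a weak solution on $[0,T]$ for each $T<\Tc$.
\item If $\Tc<\infty$, the trajectory is continuous up to $\Tc$, and $S_c:=S(\Tc)$ satisfies $\dist(S_c,\partial\Omega)=0$.
As $t\uparrow\Tc$, the maps $d(t)$ converge strongly in $L^2(\Omega)$ and weakly in $H^1(\Omega)$ to some $d_c\in H^1(\Omega;\bS^2_+)$.
With $\Omega_c=\Omega\setminus\overline{S_c}$, there is exactly one $u_c^+\in\cH_{\Omega_c}$ such that $(u(t),v)\to\int_{\Omega_c}u_c^+\cdot v$ for all $v\in\cD_{\Omega_c}$.
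\item If $\Tc<\infty$, then for $t\ge\Tc$ we have $S(t)=S_c$ and $u(t)=0$ on $S_c$.
The restriction of $(u,d)(\Tc+\cdot)$ to $\Omega_c$ is a global weak solution without a body in the container $\Omega_c$, with data $(u_c^+,d_c|_{\Omega_c})$, and
\begin{equation}\label{eq:globalenergy}
 \cE_{\Omega_c}(u(t),d(t))+\Lambda(t)\le E_0\qquad\text{for a.e.\ }t>\Tc .
\end{equation}
\end{enumerate}
\end{thm}

Part (iii) depends on the following result, which we prove at the same time.

\begin{thm}[{\cite[Theorem~2.6]{BN}}]\label{thm:open}
Assume \textup{(N)} and \eqref{eq:data}. Then a global weak solution exists.
\end{thm}

\section{The time-discrete approximation}\label{sec:scheme}

In this section and the next we assume (B) or (N), together with \eqref{eq:data}.
We put $\bar E=\cE_\Omega(u_0,d_0)$.
Constants $C$ may depend on the data, but not on the time step $\eps$ or the step number $k$.

Let $W\subset\cV_\Omega$ be the closure of $\cD_\Omega$ in $H^4(\R^3;\R^3)$, with the inner product $(\cdot,\cdot)_W$ of $H^4$.
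A field $v\in W$ is solenoidal, vanishes outside $\Omega$, and satisfies $\|v\|_{C^2(\R^3)}\le C\|v\|_W$.
Its flow $\Phi^v_s$, $s\in\R$, therefore consists of volume-preserving $C^2$ diffeomorphisms that map $\Omega$ onto itself.

Fix $\eps>0$ and put $r=\eps^{1/5}$.
Starting from $(u_0,d_0,S_0)$, we define $(u_k,d_k,S_k)$ for $k\ge1$ as follows.
\begin{enumerate}[(a)]
\item \emph{Velocity.} Let $W_k=\{v\in W:v\text{ is rigid on }N_r(S_{k-1})\}$. Find $u_k\in W_k$ with
\begin{equation}\label{eq:step}
 \frac1\eps(u_k-u_{k-1},v)+\sqrt\eps\,(u_k,v)_W=\int_\Omega\sigma_k:\nabla v\qquad\text{for all }v\in W_k,
\end{equation}
where $\sigma_k=u_k\otimes u_{k-1}-2\bD u_k+(\nabla d_{k-1})^\top\nabla d_{k-1}$.
\item \emph{Transport.} With $\Phi_k=\Phi^{u_k}_\eps$, set $S_k=\Phi_k(S_{k-1})$, $F_k=\Omega\setminus\overline{S_k}$ and $b_k=d_{k-1}\circ\Phi_k^{-1}$.
\item \emph{Relaxation.} Let $d_k$ be an $\bS^2_+$-valued minimizer of $\frac12\|\nabla e\|^2+\frac1{2\eps}\|e-b_k\|^2$ among all $e\in b_k+H^1_0(F_k;\R^3)$ with $|e|=1$. Set $w_k=(d_k-b_k)/\eps$.
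\end{enumerate}

\begin{prop}\label{prop:scheme}
If $\eps$ is small enough, the scheme can be carried out for all $k\ge1$ and has the following properties.
\begin{enumerate}[(i)]
\item We have $\eps\|u_k\|_{L^\infty}<r$. On $S_{k-1}$, the map $\Phi_k$ is the time-$\eps$ flow of the rigid velocity $R_k$ that equals $u_k$ on $N_r(S_{k-1})\supset S_k$.
\item We have $d_k-d_0\in H^1_0(\Omega)$, $w_k=0$ on $S_k$, and
\begin{equation}\label{eq:EL}
 \tau(d_k)=w_k-\frac\eps2|w_k|^2d_k,\qquad |\tau(d_k)|\le|w_k|\qquad\text{in }F_k .
\end{equation}
\item There are numbers $a_k\ge0$ and maps $d_k^*\in H^1(\Omega;\bS^2_+)$ such that
\begin{gather}
 \cE_\Omega(u_k,d_k)+\eps\Bigl(2\|\bD u_k\|^2+\frac12\|w_k\|^2+\frac12a_k+\frac{\sqrt\eps}2\|u_k\|_W^2\Bigr)\le\cE_\Omega(u_{k-1},d_{k-1}),\label{eq:stepenergy}\\
 \|\nabla d_k^*\|\le C,\qquad \|d_k^*-d_k\|\le C\sqrt\eps,\qquad \int_{F_k}|\tau(d_k^*)|^2\le a_k+\eps .\label{eq:star}
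\end{gather}
\end{enumerate}
\end{prop}

The maps $d_k^*$ are needed only for the energy inequality, where $\frac12\|w_k\|^2$ and $\frac12a_k$ will each produce one half of $\int|\tau(d)|^2$.

\subsection{Transport and relaxation of the director}

\begin{lem}\label{lem:transport}
Let $d\in H^1(\Omega;\R^3)$, let $v\in W$ satisfy $\eps\|v\|_W\le1$, and put $b=d\circ\Phi^v_{-\eps}$.
Then $b-d\in H^1_0(\Omega)$ and
\begin{gather}
 b-d=-\int_0^\eps\bigl((v\cdot\nabla)d\bigr)\circ\Phi^v_{-s}\rd s,\label{eq:increment}\\
 \frac12\|\nabla b\|^2\le\frac12\|\nabla d\|^2-\eps\int_\Omega(\nabla d)^\top\nabla d:\nabla v+C\eps^2\|v\|_W^2\|\nabla d\|^2 .\label{eq:transportenergy}
\end{gather}
\end{lem}

\begin{proof}
Formula \eqref{eq:increment} is the chain rule when $d$ is smooth, and $C^\infty(\Omega)\cap H^1(\Omega)$ is dense in $H^1(\Omega)$.

The matrix $M_s=(\nabla\Phi^v_s)^{-1}$ solves $\partial_sM_s=-M_s\,(\nabla v)\circ\Phi^v_s$ with $M_0=I$.
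Hence $|M_s|\le C$ and $|\partial_s^2M_s|\le C\|v\|_W^2$ for $0\le s\le\eps$, so that $|M_\eps-I+\eps\nabla v|\le C\eps^2\|v\|_W^2$.
A change of variables gives $\|\nabla b\|=\|(\nabla d)M_\eps\|$, and expanding the square yields \eqref{eq:transportenergy}.

Finally, let $v_n\in\cD_\Omega$ converge to $v$ in $W$.
The functions $d\circ\Phi^{v_n}_{-\eps}-d$ have compact support in $\Omega$ and are bounded in $H^1$.
They converge to $b-d$ in distributions, because the flows preserve volume and converge uniformly.
Thus $b-d\in H^1_0(\Omega)$.
\end{proof}

\begin{lem}\label{lem:relax}
Let $F\subset\Omega$ be open and $b\in H^1(\Omega;\bS^2_+)$. For each $s>0$, the infimum
\[
 m(s)=\inf\Bigl\{\frac12\|\nabla e\|^2+\frac1{2s}\|e-b\|^2:\ e\in b+H^1_0(F;\R^3),\ |e|=1\Bigr\}\le\frac12\|\nabla b\|^2
\]
is attained by an $\bS^2_+$-valued map $e_s$.
With $z_s=(e_s-b)/s$ and $a=\inf_{0<s\le\eps}\|z_s\|^2$, we have
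\begin{gather}
 \tau(e_s)=z_s-(z_s\cdot e_s)e_s=z_s-\frac s2|z_s|^2e_s\qquad\text{in }F,\label{eq:relaxEL}\\
 \frac12\|\nabla e_\eps\|^2+\frac\eps2\|z_\eps\|^2+\frac\eps2a\le\frac12\|\nabla b\|^2 .\label{eq:degiorgi}
\end{gather}
\end{lem}

\begin{proof}
The direct method gives a minimizer $e$.
Since $b^3\ge0$, replacing $e^3$ by $|e^3|$ does not increase the functional.
The new map is admissible: if $\phi_n\in C_c^\infty(F)$ converge to $e^3-b^3$ in $H^1$, then the functions $|b^3+\phi_n|-b^3$ have compact support in $F$ and converge weakly in $H^1$ to $|e^3|-b^3$.
This gives $e_s$.

For $\psi\in C_c^\infty(F;\R^3)$, the variation $(e_s+\lambda\psi)/|e_s+\lambda\psi|$ has derivative $\psi-(e_s\cdot\psi)e_s$ at $\lambda=0$.
Minimality and \eqref{eq:tension} give the first equality in \eqref{eq:relaxEL}.
The second holds because $(e_s-b)\cdot e_s=\frac12|e_s-b|^2$ for unit vectors.

Let $0<\theta<1$ and $s\le\eps$. Using $e_{\theta s}$ as a competitor for $m(s)$, we get
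\[
 m(s)\le m(\theta s)-\Bigl(\frac1{2\theta s}-\frac1{2s}\Bigr)\|e_{\theta s}-b\|^2\le m(\theta s)-\frac{\theta(1-\theta)s}2\,a .
\]
Summing over $s=\theta^n\eps$, $n\ge0$, gives $m(\eps)+\frac12\theta\eps a\le\frac12\|\nabla b\|^2$.
As $\theta\to1$ this becomes \eqref{eq:degiorgi}.
\end{proof}

\subsection{Solvability and energy estimate}

\begin{proof}[Proof of Proposition~\ref{prop:scheme}]
Assume inductively that $u_{k-1}\in\cH_\Omega$, that $S_{k-1}\subset\Omega$ is congruent to $S_0$, that $d_{k-1}\in d_0+H^1_0(\Omega)$ is $\bS^2_+$-valued, and that $\cE_\Omega(u_{k-1},d_{k-1})\le\bar E$.
For $v\in W$ we have $\int v\otimes u_{k-1}:\nabla v=\frac12\int u_{k-1}\cdot\nabla|v|^2=0$.
Thus \eqref{eq:step} is a bounded and coercive linear problem on the Hilbert space $W_k$, and the Lax--Milgram lemma provides $u_k$.
The choice $v=u_k$ gives
\begin{equation}\label{eq:kinetic}
 \frac12\|u_k\|^2+2\eps\|\bD u_k\|^2+\eps^{3/2}\|u_k\|_W^2\le\frac12\|u_{k-1}\|^2+\eps\int_\Omega(\nabla d_{k-1})^\top\nabla d_{k-1}:\nabla u_k .
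\end{equation}
The right-hand side is at most $\bar E(1+C\eps\|u_k\|_W)$.
Hence $\eps\|u_k\|_W\le C\eps^{1/4}$.
For small $\eps$, independently of $k$, we get $\eps\|u_k\|_W\le1$ and $\eps\|u_k\|_{L^\infty}<r$.
Trajectories of $u_k$ that start in $S_{k-1}$ therefore stay up to time $\eps$ in the connected set $N_r(S_{k-1})$, on which $u_k$ is rigid.
This proves (i).

Apply Lemma~\ref{lem:transport} with $(d,v)=(d_{k-1},u_k)$, and Lemma~\ref{lem:relax} with $(F,b)=(F_k,b_k)$.
Set $d_k=e_\eps$ and $a_k=a$. Then (ii) holds.
When \eqref{eq:kinetic}, \eqref{eq:transportenergy} and \eqref{eq:degiorgi} are added, the two stress integrals cancel.
For small $\eps$, the error $C\eps^2\|u_k\|_W^2$ is absorbed by half of $\eps^{3/2}\|u_k\|_W^2$.
This proves \eqref{eq:stepenergy} and closes the induction.

Finally, choose $s\le\eps$ with $\|z_s\|^2\le a_k+\eps$ and put $d_k^*=e_s$.
Then \eqref{eq:star} follows from \eqref{eq:relaxEL} and from the bounds $m(s),m(\eps)\le\frac12\|\nabla b_k\|^2\le C$.
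\end{proof}

\section{The limit \texorpdfstring{$\eps\to0$}{epsilon to 0}}\label{sec:limit}

Given a rigid trajectory, let $\cR(t)$ be the space of all $v\in\cD_\Omega$ that are rigid on some neighborhood of $\overline{S(t)}$.
Let $\Tc>0$ be the first time at which $\overline{S(t)}$ meets $\partial\Omega$, with $\Tc=\infty$ if this never happens.
This section proves the following statement.

\begin{prop}\label{prop:limit}
There are a rigid trajectory on $[0,\infty)$ with $S(t)\subset\Omega$, and fields $u\in L^\infty(0,\infty;\cH_\Omega)$ and $d\in C([0,\infty);L^2(\Omega))$, which form a weak solution on $[0,T]$ for each $T<\Tc$. Moreover:
\begin{enumerate}[(a)]
\item The maps $d(t)$ are bounded in $H^1(\Omega;\bS^2_+)$ and satisfy Definition~\ref{def:weak}\,\textup{(ii)} for every $t\ge0$.
\item If $t_0>0$ and $v\in\cR(t_0)$, then $t\mapsto(u(t),v)$ is H\"older continuous near $t_0$.
\end{enumerate}
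\end{prop}

In case (N) we have $\Tc=\infty$, so Proposition~\ref{prop:limit} contains Theorem~\ref{thm:open}.

\subsection{Compactness of hemisphere-valued maps}

\begin{thm}\label{thm:compact}
Let $U\subset\R^3$ be bounded and open, and let $d_j\in H^1(U;\bS^2_+)$ converge to $d$ weakly in $H^1(U)$ and strongly in $L^2(U)$.
Suppose that $\tau_j:=\tau(d_j)$ is bounded in $L^2(U)$.
Then $\tau_j\wto\tau(d)$ in $L^2(U)$ and $d_j\to d$ strongly in $H^1_{\mathrm{loc}}(U)$.
\end{thm}

\begin{proof}
It suffices to prove the assertions along a subsequence of any given subsequence.
So we may assume that $d_j\to d$ a.e.\ and $\tau_j\wto\tau$ in $L^2(U)$.
We use repeatedly that multiplication by a uniformly bounded, a.e.\ convergent sequence preserves both weak and strong convergence in $L^2$.
By mollification, the equation
\begin{equation}\label{eq:hm}
 \int\nabla d_j:\nabla\psi=\int\bigl(|\nabla d_j|^2d_j-\tau_j\bigr)\cdot\psi
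\end{equation}
holds for all $\psi\in H^1\cap L^\infty$ with compact support in $U$.
Throughout, $\phi\in C_c^\infty(U)$ is arbitrary.

\emph{Step 1: the limit equation.}
The choice $\psi=\phi d_j$ shows that $\tau_j\cdot d_j=0$. Hence $\tau\cdot d=0$.
For $\chi\in H^1\cap L^\infty$ with compact support, the choice $\psi=\chi\times d_j$ gives
\begin{equation}\label{eq:cross}
 \sum_i\int\partial_id_j\cdot(\partial_i\chi\times d_j)=-\int\tau_j\cdot(\chi\times d_j).
\end{equation}
In the limit, $\int\nabla d:\nabla(\chi\times d)=-\int\tau\cdot(\chi\times d)$.
Take $\chi=d\times\psi$ with $\psi\in C_c^\infty(U;\R^3)$.
Then $\chi\times d=\psi-(d\cdot\psi)d$, and \eqref{eq:tension} gives $\tau=\tau(d)$.
Thus $(d,\tau)$ also satisfies \eqref{eq:hm}.

\emph{Step 2: the height function.}
Put $q_j=d_j^3\ge0$ and $q=d^3$. The third component of \eqref{eq:hm} reads
\begin{equation}\label{eq:height}
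 \int\eta\,q_j|\nabla d_j|^2=\int\bigl(\nabla q_j\cdot\nabla\eta+\tau_j^3\eta\bigr),
\end{equation}
and the same identity holds for $d$.
For fixed $\eta=\phi^2$ the right-hand side passes to the limit.
Hence the $L^2$ norms of $\phi\sqrt{q_j}\,\nabla d_j$ converge to the norm of their weak limit $\phi\sqrt q\,\nabla d$, and so
\begin{equation}\label{eq:first}
 \sqrt{q_j}\,\nabla d_j\to\sqrt q\,\nabla d\qquad\text{in }L^2_{\mathrm{loc}}(U).
\end{equation}
With $\eta=\phi^2q_j$, identity \eqref{eq:height} becomes
\[
 \int\phi^2|\nabla q_j|^2=\int\bigl(\phi^2q_j^2|\nabla d_j|^2-2\phi q_j\nabla\phi\cdot\nabla q_j-\phi^2q_j\tau_j^3\bigr).
\]
By \eqref{eq:first}, the right-hand side converges to the corresponding expression for $d$, which equals $\int\phi^2|\nabla q|^2$.
Therefore
\begin{equation}\label{eq:second}
 \nabla q_j\to\nabla q\qquad\text{in }L^2_{\mathrm{loc}}(U).
\end{equation}

\emph{Step 3: the angular part.}
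The fields $A_j=d_j^1\nabla d_j^2-d_j^2\nabla d_j^1$ converge weakly in $L^2$ to $A=d^1\nabla d^2-d^2\nabla d^1$.
We claim that
\begin{equation}\label{eq:claim}
 \int A_j\cdot\nabla\eta_j\to0,\qquad \int A_j\cdot\curl\xi_j\to0
\end{equation}
whenever $\eta_j$ and $\xi_j$ tend to zero weakly in $H^1$ and are supported in a fixed compact subset of $U$.
Indeed, \eqref{eq:cross} with $\chi=(0,0,\phi)$ shows that $|\mdiv A_j|\le|\tau_j|$.
Since $\eta_j\to0$ in $L^2$, the first limit follows.

For the second, note that $\curl A_j=2\nabla d_j^1\times\nabla d_j^2$.
Up to sign, its components are $2(\partial_\alpha d_j\times\partial_\beta d_j)^3$ with $\alpha<\beta$.
The vectors $\partial_\alpha d_j$ and $\partial_\beta d_j$ are orthogonal to $d_j$, so their cross product is parallel to $d_j$.
Its third component is therefore at most $q_j|\partial_\alpha d_j||\partial_\beta d_j|$ in absolute value.
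Thus $|\curl A_j|\le2q_j|\nabla d_j|^2$, and \eqref{eq:height} with $\eta=|\xi|$ yields
\begin{equation}\label{eq:curl}
 \Bigl|\int A_j\cdot\curl\xi\Bigr|\le2\int\bigl(\nabla q_j\cdot\nabla|\xi|+\tau_j^3|\xi|\bigr)\qquad\text{for }\xi\in C_c^\infty(U;\R^3).
\end{equation}
The map $\xi\mapsto|\xi|$ is weakly sequentially continuous in $H^1_0(U)$, by the bound $|\nabla|\xi||\le|\nabla\xi|$ and Rellich's theorem.
So \eqref{eq:curl} extends to $\xi\in H^1_0(U;\R^3)$, and $|\xi_j|\to0$ weakly in $H^1$ and strongly in $L^2$.
By \eqref{eq:second}, the right-hand side of \eqref{eq:curl} with $\xi=\xi_j$ tends to zero.
This proves \eqref{eq:claim}.

Now take the Helmholtz decomposition in $\R^3$,
\[
 f_j:=\phi(A_j-A)=\nabla p_j+\curl y_j,\qquad p_j=\mdiv\Delta^{-1}f_j,\quad y_j=-\curl\Delta^{-1}f_j .
\]
By Plancherel's theorem and Sobolev's inequality, the linear map $f_j\mapsto(p_j,y_j)$ is bounded from $L^2(\R^3)$ to $H^1(B)$ for each ball $B$.
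Since $f_j\wto0$, we get $(p_j,y_j)\to0$ weakly in $H^1_{\mathrm{loc}}$ and strongly in $L^2_{\mathrm{loc}}$.
By \eqref{eq:claim},
\[
 \int\phi^2|A_j-A|^2=\int\phi A_j\cdot f_j+o(1)=\int A_j\cdot\nabla(\phi p_j)+\int A_j\cdot\curl(\phi y_j)+o(1)\to0 .
\]

\emph{Step 4: conclusion.}
For any $\bS^2$-valued $H^1$ map, Lagrange's identity and $d^1\nabla d^1+d^2\nabla d^2=-q\nabla q$ give
\[
 (1-q^2)\bigl(|\nabla d|^2-|\nabla q|^2\bigr)=|A|^2+q^2|\nabla q|^2,
\]
which is \eqref{eq:split}.
By \eqref{eq:first}, \eqref{eq:second} and Step~3, each term on the right of \eqref{eq:split}, written for $d_j$, converges in $L^1_{\mathrm{loc}}$ to the corresponding term for $d$.
Hence $\int\phi^2|\nabla d_j|^2\to\int\phi^2|\nabla d|^2$, and $\phi\nabla d_j\to\phi\nabla d$ in $L^2$.
\end{proof}

\subsection{Weak limits and the rigid motion}

For $t\in((k-1)\eps,k\eps]$ we write $u_\eps(t)=u_k$ and $u_\eps^-(t)=u_{k-1}$, and we use the same notation for all other quantities of the scheme.
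Summing \eqref{eq:stepenergy} gives, for every $t>0$,
\begin{equation}\label{eq:apriori}
 \cE_\Omega(u_\eps(t),d_\eps(t))+\int_0^t\Bigl(2\|\bD u_\eps\|^2+\frac12\|w_\eps\|^2+\frac12a_\eps+\frac{\sqrt\eps}2\|u_\eps\|_W^2\Bigr)\rd s\le\bar E .
\end{equation}
Along a sequence $\eps\to0$, we thus have $u_\eps\wto u$ weakly in $L^2(0,\infty;\cV_\Omega)$ and weakly-$*$ in $L^\infty(0,\infty;\cH_\Omega)$, and $w_\eps\wto w$ in $L^2((0,\infty)\times\Omega)$.

By \eqref{eq:increment},
\begin{equation}\label{eq:dstep}
 \frac{d_k-d_{k-1}}\eps=w_k-\frac1\eps\int_0^\eps\bigl((u_k\cdot\nabla)d_{k-1}\bigr)\circ\Phi^{u_k}_{-s}\rd s .
\end{equation}
The $L^1(\Omega)$ norm of the right-hand side is at most $C(1+\|w_k\|)$.
Hence the piecewise affine interpolants of $(d_k)$ are equicontinuous in time with values in $L^1(\Omega)$, and they differ from $d_\eps$ and $d_\eps^-$ by $O(\sqrt\eps)$ in that norm.
Their values lie in a bounded subset of $d_0+H^1_0(\Omega)$ and are bounded by one pointwise.
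By the Arzel\`a--Ascoli theorem, along a subsequence and for every $t>0$,
\begin{equation}\label{eq:dconv}
 d_\eps(t),\,d_\eps^-(t)\to d(t)\qquad\text{strongly in }L^2(\Omega)\text{ and weakly in }H^1(\Omega),
\end{equation}
where $d\in C([0,\infty);L^2(\Omega))$ and $d(0)=d_0$.
In particular, $d(t)$ is $\bS^2_+$-valued, $\|\nabla d(t)\|^2\le2\bar E$, and $d(t)-d_0\in H^1_0(\Omega)$.

In case (B), each $S_{k-1}\subset\Omega$ contains a ball of fixed radius, and $\|R_k\|_{L^2(S_{k-1})}\le\|u_k\|\le C$.
So the rigid velocities $R_k$ have uniformly bounded coefficients.
The flows $Z^\eps_t$ of $R_\eps$ are therefore rigid trajectories, uniformly Lipschitz on bounded time intervals.
By Proposition~\ref{prop:scheme} and induction,
\begin{equation}\label{eq:discanchor}
 S_k=Z^\eps_{k\eps}(S_0),\qquad d_k\circ Z^\eps_{k\eps}=d_0\quad\text{on }S_0 .
\end{equation}
Along a further subsequence, the coefficients of $R_\eps$ converge weakly-$*$ in $L^\infty(0,\infty)$ to those of some $R$, and $Z^\eps$ converges locally uniformly to a rigid trajectory $Z$ with $\partial_tZ_t=R(t)\circ Z_t$.
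Consequently, for given $T,\rho>0$ and all small $\eps$,
\begin{equation}\label{eq:geometry}
 \{x\in S(t):\dist(x,\partial S(t))>\rho\}\subset S_\eps(t)\subset N_r(S_\eps^-(t))\subset N_\rho(S(t))\qquad(0<t\le T).
\end{equation}
In particular $S(t)\subset\Omega$.
Since $u_\eps=R_\eps$ and $w_\eps=0$ on $S_\eps(t)$, we get $u=R$ and $w=0$ on $S(t)$ for a.e.\ $t$.
This gives Definition~\ref{def:weak}\,(i), and \eqref{eq:solid} follows by differentiating $t\mapsto\int_{S_0}\eta(t,Z_t(y))\rd y$.
For $\psi\in C_c(S(t);\R^3)$ and $k=\lceil t/\eps\rceil$, \eqref{eq:discanchor} gives $(d_k,\psi)=\int_{S_0}d_0\cdot\psi\circ Z^\eps_{k\eps}$ when $\eps$ is small.
In the limit we obtain $d(t)\circ Z_t=d_0$ on $S_0$.
This proves Proposition~\ref{prop:limit}\,(a).

Next let $t_0>0$ and $v\in\cR(t_0)$.
By \eqref{eq:geometry} and the continuity of $Z$, there is an open interval $I\ni t_0$ such that $v\in W_\eps(t)$ for all $t\in I$ and all small $\eps$.
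By \eqref{eq:apriori}, the functions $\|\sigma_\eps\|_{L^1(\Omega)}$ and $\sqrt\eps\|u_\eps\|_W$ are bounded in $L^2(I)$.
Summing \eqref{eq:step} therefore gives
\[
 |(u_\eps(t)-u_\eps(s),v)|\le C_v(|t-s|+\eps)^{1/2}\qquad(s,t\in I).
\]
Average over $s\in(t,t+\delta)$, let $\eps\to0$, and then let $\delta\to0$. The result is
\begin{equation}\label{eq:pointwise}
 (u_\eps(t),v)\to(u(t),v)\qquad\text{at every Lebesgue time }t\in I\text{ of }u .
\end{equation}
The last two displays prove Proposition~\ref{prop:limit}\,(b).

\subsection{Strong convergence}

From now on we fix $T<\Tc$.
The next two lemmas reduce strong convergence to a statement about single time slices. The second is proved in Appendix~\ref{sec:aux}.

\begin{lem}\label{lem:slice}
Let $f_\eps,g_\eps\ge0$ be measurable functions on $(0,T)$ with $f_\eps\le C$ and $\int_0^Tg_\eps\le C$.
Suppose that, for a.e.\ $t$, $f_\eps(t)\to0$ along every subsequence on which $g_\eps(t)$ is bounded.
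Then $\int_0^Tf_\eps\to0$.
\end{lem}

\begin{proof}
For $M>0$, Chebyshev's inequality gives $\int f_\eps\le\int f_\eps\mathbf 1_{\{g_\eps\le M\}}+C^2/M$.
The last integral tends to zero by dominated convergence, and $M$ is arbitrary.
\end{proof}

\begin{lem}\label{lem:density}
If $t<\Tc$, every $z\in\cV_\Omega$ that is rigid on $S(t)$ lies in the $L^2$ closure of $\cR(t)$.
\end{lem}

\begin{lem}\label{lem:strong}
The fields $u_\eps$ and $u_\eps^-$ converge to $u$ in $L^2((0,T)\times\Omega)$.
The gradients $\nabla d_\eps$ and $\nabla d_\eps^-$ converge to $\nabla d$ in $L^2(K)$ for every compact $K\subset\{(t,x):0\le t\le T,\ x\in F(t)\}$.
\end{lem}

\begin{proof}
Let $t$ be a Lebesgue time at which $u(t)$ belongs to $\cV_\Omega$ and is rigid on $S(t)$.
Along a subsequence on which $\|\nabla u_\eps(t)\|$ is bounded, $u_\eps(t)$ is precompact in $L^2$.
Any limit point $z$ lies in $\cV_\Omega$ and is rigid on $S(t)$, by \eqref{eq:geometry}.
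By \eqref{eq:pointwise} with $t_0=t$, the difference $z-u(t)$ is orthogonal to $\cR(t)$, so it vanishes by Lemma~\ref{lem:density}.
Lemma~\ref{lem:slice} with $f_\eps=\|u_\eps-u\|^2$ and $g_\eps=\|\nabla u_\eps\|^2$ now shows that $u_\eps\to u$.
The assertion for $u_\eps^-$ follows from the continuity of translations in $L^2$.

For $t\in(0,T)$, let $K_t$ be the section of $K$, and choose an open set $U$ with $K_t\subset U\Subset F(t)$.
By \eqref{eq:geometry}, $U\subset F_\eps(t)$ for small $\eps$.
Along a subsequence on which $\|w_\eps(t)\|$ is bounded, \eqref{eq:EL} and \eqref{eq:dconv} allow us to apply Theorem~\ref{thm:compact} on $U$.
It gives $f_\eps(t):=\int_{K_t}|\nabla d_\eps(t)-\nabla d(t)|^2\to0$.
Lemma~\ref{lem:slice} with $g_\eps=\|w_\eps\|^2$ yields the assertion for $d_\eps$.
For $d_\eps^-$ we argue in the same way with $g_\eps=\|w_\eps^-\|^2$, where $w_0:=0$.
\end{proof}

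\subsection{Passage to the weak equations}

We begin with the director.
On any compact subset of $Q_F$, the identity in \eqref{eq:EL} holds for small $\eps$.
Its last term is $O(\eps)$ in $L^1((0,T)\times\Omega)$, so Lemma~\ref{lem:strong} gives
\begin{equation}\label{eq:tauw}
 \tau(d)=w\qquad\text{in }Q_F .
\end{equation}
In particular $\tau(d)\in L^2(Q_F)$.
Next, test \eqref{eq:dstep} with $\psi\in C_c^\infty((0,T)\times\Omega;\R^3)$.
For $0\le s\le\eps$, the maps $\Phi^{u_k}_s$ preserve volume and move points by less than $r$. Hence
\[
 \int_0^T\Bigl(\frac{d_\eps-d_\eps^-}\eps,\psi\Bigr)\rd t=\int_0^T\bigl(w_\eps-(u_\eps\cdot\nabla)d_\eps^-,\psi\bigr)\rd t+O(r).
\]
We move the difference quotient onto $\psi$ and use \eqref{eq:dconv} and the strong convergence of $u_\eps$.
This gives $\partial_td+(u\cdot\nabla)d=w$ in $(0,T)\times\Omega$.
Since $u\in L^2(0,T;L^6)$, it follows that $\partial_td\in L^2(0,T;L^{3/2})$.

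A test function $\psi$ as in Definition~\ref{def:weak} lies in $H^1(0,T;L^2)\cap L^2(0,T;L^3)$.
We may therefore multiply the equation by $\psi$ and integrate by parts in time, as one sees by mollifying $\psi$ in $t$.
The functions $\psi$ and $\partial_t\psi$ vanish a.e.\ on the open set $\{(t,x):0<t<T,\ x\in S(t)\}$, and $\psi(0)=0$ on $S_0$.
Together with \eqref{eq:tauw}, this yields \eqref{eq:dir}.

We turn to the momentum equation.
Call $\zeta$ a \emph{collar field} if it is solenoidal with compact support in $[0,T)\times\Omega$, if $\zeta$ and all its spatial derivatives are Lipschitz in $(t,x)$, and if there is $\rho>0$ such that $\zeta(t)$ is rigid on $N_\rho(S(t))$ for all $t$.
We extend such a field by zero for $t\ge T$.
By \eqref{eq:geometry}, $\zeta(t)\in W_\eps(t)$ for all $t$ once $\eps$ is small.
Inserting $\zeta(t)$ into \eqref{eq:step} and integrating in time, we find
\[
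 -\int_0^T\Bigl(u_\eps,\frac{\zeta(t+\eps)-\zeta(t)}\eps\Bigr)\rd t-\frac1\eps\int_0^\eps(u_0,\zeta)\rd t+\sqrt\eps\int_0^T(u_\eps,\zeta)_W\rd t=\int_0^T\!\!\int_\Omega\sigma_\eps:\nabla\zeta .
\]
The third term is $O(\eps^{1/4})$ by \eqref{eq:apriori}.
The elastic part of $\sigma_\eps$ is symmetric, so it pairs only with $\bD\zeta$.
The support of $\bD\zeta$ is a compact set $K$ as in Lemma~\ref{lem:strong}.
By that lemma and the weak convergence of $\bD u_\eps$, all terms converge, and \eqref{eq:mom} holds for collar fields.

Both sides of \eqref{eq:mom} are continuous in $\zeta$ for the norm of $W^{1,\infty}((0,T)\times\Omega)$.
The next lemma, proved in Appendix~\ref{sec:aux}, therefore extends \eqref{eq:mom} to all test fields.

\begin{lem}\label{lem:collar}
Every test field $\zeta$ of Definition~\ref{def:weak} is a limit of collar fields in $W^{1,\infty}((0,T)\times\Omega)$.
\end{lem}

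\subsection{Energy inequality}

Let $t\in(0,T)$ be such that $\liminf a_\eps(t)<\infty$, and pass to a subsequence realizing this lower limit.
By \eqref{eq:star}, \eqref{eq:dconv} and \eqref{eq:geometry}, Theorem~\ref{thm:compact} applies to $d_\eps^*(t)$ on every open $U\Subset F(t)$.
It gives $\tau(d_\eps^*(t))\wto\tau(d(t))$ in $L^2(U)$.
Exhausting $F(t)$, we obtain
\[
 \int_{F(t)}|\tau(d(t))|^2\le\liminf_{\eps\to0}a_\eps(t).
\]
We apply Fatou's lemma to $a_\eps$, and weak lower semicontinuity together with \eqref{eq:tauw} to $\bD u_\eps$ and $w_\eps$. For every $t\le T$ this gives
\[
 \Lambda(t)\le\liminf_{\eps\to0}\int_0^t\Bigl(2\|\bD u_\eps\|^2+\frac12\|w_\eps\|^2+\frac12a_\eps\Bigr)\rd s .
\]
Along a subsequence, $u_\eps(t)\to u(t)$ in $L^2$ for a.e.\ $t<T$.
At these times, \eqref{eq:apriori} and \eqref{eq:dconv} yield $\cE_\Omega(u(t),d(t))+\Lambda(t)\le\bar E$.
Finally, $Z_t$ is an isometry and $d(t)\circ Z_t=d_0$ on $S_0$, so
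\begin{equation}\label{eq:solidenergy}
 \int_{S(t)}|\nabla d(t)|^2=\int_{S_0}|\nabla d_0|^2=2(\bar E-E_0)\qquad\text{for all }t\ge0 .
\end{equation}
Subtracting half of this constant gives \eqref{eq:energy}.
This completes the proof of Proposition~\ref{prop:limit}, and hence of Theorem~\ref{thm:open}.\qed

\section{Continuation after contact}\label{sec:continuation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the trajectory and the fields of Proposition~\ref{prop:limit} in case (B). They satisfy (i).

Suppose that $\Tc<\infty$.
The trajectory is continuous on $[0,\infty)$, and $\dist(S_c,\partial\Omega)=0$ by the definition of $\Tc$.
Since $d$ is continuous in $L^2$ and bounded in $H^1$, the assertions on the director hold with $d_c=d(\Tc)$.
Choose Lebesgue times $t_j\uparrow\Tc$ at which \eqref{eq:energy} holds and such that $u(t_j)\wto u_c^-$ in $L^2(\Omega)$.
Let $u_c^+$ be the orthogonal projection of $u_c^-|_{\Omega_c}$ onto $\cH_{\Omega_c}$.
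Every $v\in\cD_{\Omega_c}$ vanishes near $\overline{S_c}$ and so belongs to $\cR(\Tc)$.
By Proposition~\ref{prop:limit}\,(b), $(u(t),v)$ has a limit as $t\uparrow\Tc$.
Evaluating along $t_j$ shows that this limit is $\int_{\Omega_c}u_c^+\cdot v$.
As $\cD_{\Omega_c}$ is dense in $\cH_{\Omega_c}$, this property determines $u_c^+$.
This proves (ii).

By weak lower semicontinuity and \eqref{eq:solidenergy}, the energy inequalities at the times $t_j$ imply
\begin{equation}\label{eq:contact}
 \cE_{\Omega_c}(u_c^+,d_c)+\Lambda(\Tc)\le\frac12\|u_c^-\|^2+\frac12\int_{\Omega_c}|\nabla d_c|^2+\Lambda(\Tc)\le E_0 .
\end{equation}
We now redefine the solution for $t\ge\Tc$.
We keep the body at $S_c$, with $u=0$ and $d=d_c$ there.
On the bounded open set $\Omega_c$, we let $(u,d)(\Tc+\cdot)$ be the global weak solution with data $(u_c^+,d_c|_{\Omega_c})$ given by Theorem~\ref{thm:open}.
Its energy inequality reads
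\[
 \cE_{\Omega_c}(u(t),d(t))+\Lambda(t)-\Lambda(\Tc)\le\cE_{\Omega_c}(u_c^+,d_c)\qquad\text{for a.e.\ }t>\Tc .
\]
Adding \eqref{eq:contact} gives \eqref{eq:globalenergy} and proves (iii).
\end{proof}

\begin{rem}
By Pythagoras' theorem, the amount lost in the first inequality of \eqref{eq:contact} is $\frac12\int_{S_c}|u_c^-|^2+\frac12\int_{\Omega_c}|u_c^--u_c^+|^2$.
This is the impact dissipation of \cite[Proposition~2.4]{BN}, and the proof shows that it may be added to the left-hand side of \eqref{eq:globalenergy}.
\end{rem}

\appendix
\section{Proofs of auxiliary results}\label{sec:aux}

Both lemmas are immediate in case (N), so we assume (B).

\begin{proof}[Proof of Lemma~\ref{lem:density}]
Write $z=\ell+\omega\times x$ on $S(t)$, and choose $\chi\in C_c^\infty(\Omega)$ equal to one near $\overline{S(t)}$.
The standard solenoidal extension $v=\frac12\curl\bigl(\chi\,(\ell\times x-|x|^2\omega)\bigr)$ equals $\ell+\omega\times x$ near $\overline{S(t)}$, so $v\in\cR(t)$.
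The difference $z-v$ is solenoidal, lies in $H^1_0(\Omega)$ and vanishes on $S(t)$.
Hence it lies in $H^1_0(F(t))$.
Since $t<\Tc$, the set $F(t)$ is a finite union of disjoint $C^2$ domains.
By \eqref{eq:temam}, $z-v$ is a limit of fields in $\cD_{F(t)}\subset\cR(t)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:collar}]
Let $P(t)$ be the rigid velocity that equals $\zeta(t)$ on $S(t)$.
Locally in time, $P(t)$ is the first-order Taylor polynomial of $\zeta(t)$ at a fixed point of $S(t)$.
So its coefficients are $C^1$ in $t$, and they vanish near $T$.

Fix $0<\gamma<\min_{t\le T}\dist(S(t),\partial\Omega)$.
Choose $\nu\in C_c^\infty(N_\gamma(S_0);\R^3)$ pointing strictly into $S_0$ at every point of $\partial S_0$.
For small $\theta>0$, the map $\id+\theta\nu$ sends $\overline{S_0}$ into $S_0$.
It therefore sends $N_\rho(S_0)$ into $S_0$ for some $\rho=\rho(\theta)>0$.
With $\adj$ denoting the adjugate matrix, set
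\[
 \Psi_t=Z_t\circ(\id+\theta\nu)\circ Z_t^{-1},\qquad
 \zeta_\theta(t)=P(t)+\adj(\nabla\Psi_t)\,\bigl(\zeta(t)-P(t)\bigr)\circ\Psi_t .
\]
Piola's identity $\mdiv\bigl(\adj(\nabla\Psi)\,f\circ\Psi\bigr)=\det(\nabla\Psi)\,(\mdiv f)\circ\Psi$ shows that $\mdiv\zeta_\theta=0$.
On $N_\rho(S(t))$ the map $\Psi_t$ takes values in $S(t)$, so $\zeta_\theta(t)=P(t)$ there.
Outside $N_\gamma(S(t))$ it is the identity, so $\zeta_\theta(t)=\zeta(t)$ there.
In particular $\zeta_\theta$ has compact support in $[0,T)\times\Omega$.
Finally, $\Psi_t-\id=\theta\,O(t)\,\nu\circ Z_t^{-1}$, and this field and each of its spatial derivatives have Lipschitz norm of order $\theta$ in $(t,x)$.
Hence $\zeta_\theta$ is a collar field, and $\|\zeta_\theta-\zeta\|_{W^{1,\infty}((0,T)\times\Omega)}\le C_\zeta\theta$ by the chain rule.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli, and G.~Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, Basel, 2008.

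\bibitem{BKS} B.~Bene\v{s}ov\'a, M.~Kampschulte, and S.~Schwarzacher, \emph{A variational approach to hyperbolic evolutions and fluid-structure interactions}, arXiv:2008.04796.

\bibitem{BCGS} F.~Bethuel, J.-M.~Coron, J.-M.~Ghidaglia, and A.~Soyeur, \emph{Heat flows and relaxed energies for harmonic maps}, in: Nonlinear Diffusion Equations and Their Equilibrium States, 3, Birkh\"auser, Boston, 1992, 99--109.

\bibitem{BBHR} T.~Binz, F.~Brandt, M.~Hieber, and A.~Roy, \emph{Interaction of liquid crystals with a rigid body}, Trans. Amer. Math. Soc. 377 (2024).

\bibitem{BN} F.~Brandt and V.~Nguyen, \emph{Existence of global weak solutions for a simplified Ericksen--Leslie fluid interacting with a rigid body}, arXiv:2611.20677.

\bibitem{Chen} Y.~Chen, \emph{The weak solutions to the evolution problems of harmonic maps}, Math. Z. 201 (1989), 69--74.

\bibitem{CZ} Y.-H.~Chen and Y.~Zheng, \emph{Global weak solutions to sphere-valued heat flows with Dirichlet data}, arXiv:2612.26155.

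\bibitem{Eri} J.~L.~Ericksen, \emph{Hydrostatic theory of liquid crystals}, Arch. Rational Mech. Anal. 9 (1962), 371--378.

\bibitem{Fei} E.~Feireisl, \emph{On the motion of rigid bodies in a viscous incompressible fluid}, J. Evol. Equ. 3 (2003), 419--441.

\bibitem{GRZ} Z.~Geng, A.~Roy, and A.~Zarnescu, \emph{Global existence of weak solutions for a model of nematic liquid crystal-colloidal interactions}, SIAM J. Math. Anal. 56 (2024).

\bibitem{GLS} M.~D.~Gunzburger, H.-C.~Lee, and G.~A.~Seregin, \emph{Global existence of weak solutions for viscous incompressible flows around a moving rigid body in three dimensions}, J. Math. Fluid Mech. 2 (2000), 219--266.

\bibitem{IW} A.~Inoue and M.~Wakimoto, \emph{On existence of solutions of the Navier--Stokes equation in a time dependent domain}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 24 (1977), 303--319.

\bibitem{Les} F.~M.~Leslie, \emph{Some constitutive equations for liquid crystals}, Arch. Rational Mech. Anal. 28 (1968), 265--283.

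\bibitem{Lin} F.-H.~Lin, \emph{Nonlinear theory of defects in nematic liquid crystals; phase transition and flow phenomena}, Comm. Pure Appl. Math. 42 (1989), 789--814.

\bibitem{LL} F.-H.~Lin and C.~Liu, \emph{Nonparabolic dissipative systems modeling the flow of liquid crystals}, Comm. Pure Appl. Math. 48 (1995), 501--537.

\bibitem{LW} F.-H.~Lin and C.~Wang, \emph{Global existence of weak solutions of the nematic liquid crystal flow in dimension three}, Comm. Pure Appl. Math. 69 (2016), 1532--1571; arXiv:1408.4146.

\bibitem{Mur} F.~Murat, \emph{Compacit\'e par compensation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 5 (1978), 489--507.

\bibitem{RS} R.~Rossi and G.~Savar\'e, \emph{Tightness, integral equicontinuity and compactness for evolution problems in Banach spaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 2 (2003), 395--431.

\bibitem{SST} J.~A.~San Mart\'in, V.~Starovoitov, and M.~Tucsnak, \emph{Global weak solutions for the two-dimensional motion of several rigid bodies in an incompressible viscous fluid}, Arch. Ration. Mech. Anal. 161 (2002), 113--147.

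\bibitem{Sha} J.~Shatah, \emph{Weak solutions and development of singularities of the $SU(2)$ $\sigma$-model}, Comm. Pure Appl. Math. 41 (1988), 459--469.

\bibitem{Tem} R.~Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, North-Holland, Amsterdam, 1977.

\bibitem{WWZ} W.~Wang, W.~Wang, and Z.~Zhang, \emph{Existence of weak solutions for two-phase matrix-valued harmonic map flows}, arXiv:2506.16278.

\end{thebibliography}

\end{document}
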